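\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\opX}{\mathcal{L}(\X)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\linf}{\ell_{\infty}}
\newcommand{\oplinf}{\mathcal{L}(\ell_{\infty})}
\newcommand{\sso}{\mathcal{S}(\ell_{\infty})}
\newcommand{\sumX}{\big(\sum \X\big)_{\infty}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
{\LARGE Commutators on $\linf$: a short proof of the\\[4pt]
Dosev--Johnson theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof, for real or complex scalars, that an operator on $\linf$
fails to be a commutator exactly when it is a strictly singular perturbation of
a non-zero multiple of the identity.
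\end{abstract}

\section{Introduction}

An operator $T$ on a Banach space is called a commutator if the equation
$$
T=[A,B]:=AB-BA
$$
can be solved in bounded operators $A$ and $B$. The basic obstruction comes from
the theorem of Wintner (\cite{Wintner}) and Wielandt (\cite{Wielandt}): applied
in a quotient algebra, it excludes every $T$ that is a non-zero scalar modulo a
proper closed ideal.

On many classical spaces there is no other obstruction. This was shown for
$\ell_2$ by Brown and Pearcy in 1965 (\cite{BP}, see also \cite{AS}), for
$\ell_p$, $1<p<\infty$, and $c_0$ by Apostol (\cite{Ap1}, \cite{Ap2}), and for
$\ell_1$ by Dosev (\cite{Dosev}). Dosev and Johnson (\cite{DJ}) then obtained
the following result. For later work on other spaces see \cite{DJS} and
\cite{HSY}.

\medskip\noindent
\textbf{Theorem.} The non-commutators in $\oplinf$ are precisely the operators
$\lambda I+S$, where $\lambda\neq0$ and $S$ is strictly singular.
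\medskip

The proof in \cite{DJ}, which is the only one we know of, quotes \cite{Dosev}
for strictly singular operators. For an operator $T$ that is not a scalar modulo
the strictly singular operators, it compares the restrictions of $T$ to all
copies of $c_0$. It then uses Sobczyk's theorem and the left essential spectrum
to find a copy of $c_0$ that $T$ moves away from itself, and passes to a copy of
$\linf$ by the Lindenstrauss--Rosenthal extension theorem and a theorem of
Rosenthal. Finally, a chain of similarities puts a shift in one corner of a
$2\times2$ matrix, and that matrix is written as a commutator.

We need neither copies of $c_0$ nor this normal form. We only ask whether the
indicator functions of disjoint sets $E_1,E_2,\ldots\subset\N$ are always
asymptotically eigenvectors of $T$.
\begin{itemize}
\item If they are, taking unions shows that the eigenvalues have a common limit
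$\lambda$, and $T-\lambda I$ is weakly compact (Lemma \ref{scalar}).
\item If they are not, a subsequence of the $E_n$ gives an explicit $2\times2$
matrix for $T$ with a left invertible corner (Lemma \ref{moving}). One
similarity then turns both diagonal entries into commutators, and so $T$ is a
commutator (Theorem \ref{corner}).
\end{itemize}
Beyond basic functional analysis, we quote only the three textbook facts listed
in Section 2. In particular, no result of \cite{Ap1}, \cite{Dosev} or \cite{DJ}
is assumed. Lemmas \ref{rosenthal}, \ref{diagonal}, \ref{cokernel} and \ref{wc}
are known, and we give their sources together with complete proofs. The main
savings come from the alternative above and from the proof of
Theorem \ref{corner}.

\section{Notation and basic results}

Scalars are real or complex. Operators, including one-sided inverses, are
bounded and linear, and $\opX$ is the algebra of operators on $\X$. Being a
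commutator is preserved by similarity, that is, by conjugation with an
isomorphism onto another space. An operator is strictly singular if it is
bounded below on no infinite dimensional subspace, and $\sso$ is the set of such
operators on $\linf$.

For $E\subset\N$, let $\one_E$ be the indicator function of $E$ and $\linf(E)$
the space of vectors supported in $E$. Put $e_k=\one_{\{k\}}$. A {\it disjoint
sequence} is a sequence $(E_n)$ of non-empty, pairwise disjoint subsets of $\N$.
Sums $\sum a_n\one_{E_n}$ are taken coordinatewise. We use the following facts.

\medskip\noindent
\textbf{Fact 1.} The identity of a non-zero unital normed algebra is not a
commutator (\cite{Wintner}, \cite{Wielandt}).

\smallskip\noindent
\textbf{Fact 2.} $\sso$ is a proper closed two-sided ideal (\cite{Kato}), and it
contains every weakly compact operator on $\linf$ (\cite[Theorem 5.5.1]{AK}).

\smallskip\noindent
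\textbf{Fact 3.} If $S\in\oplinf$ and $\|S\one_{E_n}\|\to0$ for every disjoint
sequence $(E_n)$, then $S$ is weakly compact
(\cite[Corollary I.1.18 and Theorem VI.1.1]{DU}).
\medskip

The first lemma is Rosenthal's (\cite{Rosenthal}). The proof is a version of
Kupka's (\cite{Kupka}).

\begin{lemma}\label{rosenthal}
Let $(\varphi_n)$ be a bounded sequence in $\linf^*$ and let $\varepsilon>0$.
Every infinite set $N\subset\N$ has an infinite subset $M$ such that
$$
|\varphi_n(a)-a_n\varphi_n(e_n)|\leq\varepsilon\|a\|
\qquad (n\in M,\ a\in\linf(M)).
$$
\end{lemma}
\begin{proof}
Let $\mu_n(E)$ be the norm of $\varphi_n$ on $\linf(E)$. This is a finitely
additive function of $E$, and it suffices to arrange that
$\mu_n(M\setminus\{n\})\leq\varepsilon$ for all $n\in M$. Put
$c(E)=\sup_{n\in E}\mu_n(E)$, and choose an infinite $E\subset N$ such that
$c(E)<c(E')+\varepsilon$ for all infinite $E'\subset N$. Split $E$ into infinite
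sets $M_1,M_2,\ldots$. If none of them works, pick $n_j\in M_j$ with
$\mu_{n_j}(M_j\setminus\{n_j\})>\varepsilon$. The set $E'=\{n_1,n_2,\ldots\}$
misses every $M_j\setminus\{n_j\}$, so
$\mu_{n_j}(E')\leq\mu_{n_j}(E)-\varepsilon$ for all $j$. Hence
$c(E')\leq c(E)-\varepsilon$, a contradiction.
\end{proof}

The second lemma is a standard use of the Sylvester--Rosenblum equation
(\cite{Rosenblum}; see, for example, \cite[Lemma 19]{Dosev}).

\begin{lemma}\label{diagonal}
An operator $(T_{ij})$ on $\X\oplus\X$ is a commutator whenever $T_{11}$ and
$T_{22}$ are commutators.
\end{lemma}
\begin{proof}
Write $T_{ii}=[A_i,B_i]$, with the factors scaled so that $\|A_1\|+\|A_2\|<1$.
For $Y,Z\in\opX$,
$$
\left[\begin{pmatrix}I+A_1&0\\0&A_2\end{pmatrix},
\begin{pmatrix}B_1&Y\\-Z&B_2\end{pmatrix}\right]
=\begin{pmatrix}T_{11}&Y+A_1Y-YA_2\\ Z+ZA_1-A_2Z&T_{22}\end{pmatrix}.
$$
As linear maps of $Y$ and of $Z$, the off-diagonal entries are at distance less
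than $1$ from the identity map of $\opX$. These maps are therefore onto, and we
can give them the values $T_{12}$ and $T_{21}$.
\end{proof}

\section{Commutators on $\sumX$}

In this section $\X$ is a Banach space isomorphic to $\sumX$, the space of
bounded sequences $y=(y_0,y_1,\ldots)$ in $\X$ with the supremum norm. Then also
$\X\simeq\X\oplus\X$. The case we need is $\X=\linf$.

The next lemma descends from the theorems of Halmos (\cite{Halmos}) and Pearcy
(\cite{Pearcy}) on operators with a large null space. For $\linf$-sums it is
essentially \cite[Lemma 2.8]{Ap1} and \cite[Lemma 3.1]{DJ}. We arrange the usual
shift argument so that nothing has to be known about $\ker U$.

\begin{lemma}\label{cokernel}
Let $T\in\opX$. If $UT=0$ for some right invertible $U\in\opX$, then $T$ is a
commutator.
\end{lemma}
\begin{proof}
After composing with an isomorphism, we have operators $U\colon\X\to\sumX$ and
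$V\colon\sumX\to\X$ with $UV=I$ and $UT=0$. Let $Ly=(y_1,y_2,\ldots)$ be the
left shift, and define $J\colon\sumX\to\X$ and $A\in\opX$ by
$$
Jy=(I-VU)y_0+VLy,\qquad A=JU.
$$
Then $UJ=L$, so the powers $A^{n+1}=JL^nU$ are uniformly bounded. Thus
$$
Bx=V(Tx,TAx,TA^2x,\ldots)
$$
defines an operator on $\X$. Since $AV=J$ and $UT=0$,
$$
ABx=J(Tx,TAx,\ldots)=Tx+V(TAx,TA^2x,\ldots)=Tx+BAx.
$$
Hence $T=[A,B]$.
\end{proof}

The following theorem takes the place of both matrix theorems in
\cite[Section 3]{DJ}. Changing the diagonal by a similarity is a familiar device
on Hilbert space (\cite{BP}, \cite{AS}). The closest argument we know is that of
Cui and Ma (\cite[Lemma 2.5]{CM}) for $C^*$-algebras, in which the corner is the
identity and $T_{11}+T_{22}$ is assumed to be a sum of two commutators. Here a
one-sided inverse is enough, because we need to cancel only half of each
diagonal entry.

\begin{theorem}\label{corner}
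An operator $T=(T_{ij})$ on $\X\oplus\X$ is a commutator whenever $T_{21}$ is
left invertible.
\end{theorem}
\begin{proof}
Let $HT_{21}=I$. Since $\X\simeq\X\oplus\X$, there are $U_1,U_2,V_1,V_2\in\opX$
with $U_iV_j=\delta_{ij}I$. Put
$$
G=V_2U_2HT_{22}-V_1U_1T_{11}H,
$$
so that $U_1G=-U_1T_{11}H$ and $U_2G=U_2HT_{22}$. The operator $T$ is similar to
\begin{equation}\label{shear}
\begin{pmatrix}I&G\\0&I\end{pmatrix}T\begin{pmatrix}I&-G\\0&I\end{pmatrix}
=\begin{pmatrix}T_{11}+GT_{21}&*\\ T_{21}&T_{22}-T_{21}G\end{pmatrix},
\end{equation}
and
$$
U_1(T_{11}+GT_{21})=0,\qquad U_2H(T_{22}-T_{21}G)=0.
$$
The operators $U_1$ and $U_2H$ have right inverses $V_1$ and $T_{21}V_2$. So
both diagonal entries in (\ref{shear}) are commutators by Lemma \ref{cokernel},
and Lemma \ref{diagonal} applies.
\end{proof}

\section{Operators on $\linf$}

We start with a result of Dosev (\cite[Theorem 23]{Dosev}). As in his proof, the
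point is that the range is separable.

\begin{lemma}\label{wc}
Every weakly compact $T\in\oplinf$ is a commutator.
\end{lemma}
\begin{proof}
The coordinate functionals separate points, so a weakly compact subset of
$\linf$ is weakly metrizable. It is therefore weakly separable, and its closed
linear span is norm separable. Thus $T$ has separable range, and a diagonal
argument gives an infinite $N\subset\N$ along which every vector in the range
converges. Split $N$ into infinite sets $N_0,N_1,\ldots$, and let
$g_j\in\linf^*$ be a norm one Hahn--Banach extension of the limit along $N_j$.
Define operators on $\linf$ by
$$
Ux=\big(g_j(x)-g_0(x)\big)_{j\geq1},\qquad Va=\sum_{j\geq1}a_j\one_{N_j}.
$$
Then $UT=0$ and $UV=I$, so Lemma \ref{cokernel} applies.
\end{proof}

For $T\in\oplinf$ and non-empty $E\subset\N$, we measure how far $\one_E$ is
from being an eigenvector by
$$
r(E)=\min_{\lambda}\|T\one_E-\lambda\one_E\|.
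$$
A linear map for which every non-zero vector is an eigenvector is a scalar, as
one sees by adding two vectors. The next lemma is an asymptotic form of this
observation. The same principle is applied to subspaces in \cite{DJ} and
\cite{DJS}.

\begin{lemma}\label{scalar}
If $r(E_n)\to0$ for every disjoint sequence $(E_n)$, then $T-\lambda I$ is
weakly compact for some scalar $\lambda$.
\end{lemma}
\begin{proof}
Let $\lambda(E)$ be a scalar at which the minimum $r(E)$ is attained. Since
$|\lambda(E)|\leq2\|T\|$, there is an infinite $K\subset\N$ along which
$\lambda(\{k\})$ converges, say to $\lambda$. We claim that
$\lambda(E_n)\to\lambda$ for every disjoint sequence $(E_n)$. This gives
$$
\|(T-\lambda I)\one_{E_n}\|\leq r(E_n)+|\lambda(E_n)-\lambda|\to0,
$$
and the lemma then follows from Fact 3.

If the claim fails, there is a disjoint sequence with
$\inf_n|\lambda(E_n)-\lambda|>0$. Keeping either its even or its odd terms, we
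may assume that $K\setminus\bigcup_nE_n$ is an infinite set
$\{k_1<k_2<\cdots\}$. The sets $D_n=E_n\cup\{k_n\}$ then form a disjoint
sequence. Since $T\one_{D_n}=T\one_{E_n}+Te_{k_n}$,
$$
\big\|\lambda(D_n)\one_{D_n}-\lambda(E_n)\one_{E_n}-\lambda(\{k_n\})e_{k_n}\big\|
\leq r(D_n)+r(E_n)+r(\{k_n\})\to0.
$$
Evaluating at a point of $E_n$ and at $k_n$, we get
$\lambda(D_n)-\lambda(E_n)\to0$ and $\lambda(D_n)-\lambda(\{k_n\})\to0$. Hence
$\lambda(E_n)\to\lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{moving}
If $r(E_n)\not\to0$ for some disjoint sequence $(E_n)$, then $T$ is similar to
an operator $(T_{ij})$ on $\linf\oplus\linf$ with $T_{21}$ left invertible.
\end{lemma}
\begin{proof}
Pass to a subsequence with $\inf_n r(E_n)>0$. The Hahn--Banach theorem gives a
bounded sequence $(f_n)$ in $\linf^*$ such that
$$
f_n(\one_{E_n})=0,\qquad f_n(T\one_{E_n})=1.
$$
Pick $k_n\in E_n$ and define operators on $\linf$ by
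$$
Va=\sum_na_n\one_{E_n},\qquad Wx=(x_{k_n})_n,\qquad Fx=(f_n(x))_n.
$$
Fix $0<\varepsilon<(1+\|T\|)^{-1}$. Apply Lemma \ref{rosenthal} to the
functionals $f_nV$ and then, inside the resulting set, to the functionals
$f_nTV$. Keep only the triples $(E_n,k_n,f_n)$ indexed by the final set,
renumber them, and let $V,W,F$ now be defined from these. As $f_n(Ve_n)=0$ and
$f_n(TVe_n)=1$, we obtain
$$
\|FV\|\leq\varepsilon,\qquad\|FTV-I\|\leq\varepsilon.
$$
We also have $\|V\|=\|W\|=1$ and $WV=I$. Thus $Q=I-VW$ is a projection onto
$\ker W$, and
$$
\|FQTV-I\|\leq\|FTV-I\|+\|FV\|\,\|WTV\|\leq\varepsilon(1+\|T\|)<1.
$$
So $FQTV$ is invertible, and $QTV\colon\linf\to\ker W$ is left invertible. In
particular $\ker W=\linf(\N\setminus\{k_1,k_2,\ldots\})$ is infinite
dimensional, hence isometric to $\linf$. Finally, $x\mapsto(Wx,Qx)$ is an
isomorphism of $\linf$ onto $\linf\oplus\ker W$, with inverse
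$(a,z)\mapsto Va+z$. It carries $T$ to a matrix whose lower left entry is $QTV$.
\end{proof}

The Dosev--Johnson theorem follows at once.

\begin{theorem}\label{main}
Let $T\in\oplinf$. Then $T$ is a commutator if and only if there is no
$\lambda\neq0$ for which $T-\lambda I$ is strictly singular.
\end{theorem}
\begin{proof}
If $[A,B]-\lambda I\in\sso$ with $\lambda\neq0$, then $[\lambda^{-1}A,B]$
represents the identity of $\oplinf/\sso$, which is impossible by Facts 1 and 2.
Conversely, suppose that $T-\lambda I\notin\sso$ for all $\lambda\neq0$.

\smallskip\noindent
\textbf{Case I.} $r(E_n)\to0$ for every disjoint sequence. By Lemma
\ref{scalar}, some $T-\lambda I$ is weakly compact. It is strictly singular by
Fact 2, so $\lambda=0$, and $T$ is a commutator by Lemma \ref{wc}.

\smallskip\noindent
\textbf{Case II.} $r(E_n)\not\to0$ for some disjoint sequence. Then $T$ is a
commutator by Lemma \ref{moving} and Theorem \ref{corner}.
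\end{proof}

\section{Remarks and problems}

The proof also describes the commutators on $\linf$ without reference to an
ideal. For the role of compressions on Hilbert space, compare \cite{AS}.

\begin{corollary}\label{compression}
An operator $T\in\oplinf$ is a commutator exactly when there are
$U,V\in\oplinf$ with $UV=I$ and $UTV=0$.
\end{corollary}
\begin{proof}
Suppose that such $U$ and $V$ exist. If $T=\lambda I+S$ with $S\in\sso$, then
$\lambda I=-USV\in\sso$, so $\lambda=0$. Hence $T$ is a commutator by Theorem
\ref{main}. Conversely, let $T$ be a commutator. In Case I above, $T$ is weakly
compact, and the proof of Lemma \ref{wc} supplies $U$ and $V$. In Case II, take
$G=-T_{11}H$ in (\ref{shear}). This makes the upper left entry zero, so the
first coordinate projection and inclusion, composed with the similarities, serve
as $U$ and $V$.
\end{proof}

The proof of Corollary \ref{compression} passes through Section 4, which is
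specific to $\linf$. We do not know whether the conditions $UV=I$ and $UTV=0$
force $T$ to be a commutator on every space $\X\simeq\sumX$.

\end{document}
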